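\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\inv}{^{-1}}
\newcommand{\ud}{^{(d)}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title[Eventual paracanonical maps and the trace]{Eventual paracanonical maps and the trace of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension. Barja, Pardini and Stoppino proved that its eventual $m$-paracanonical map is birational for $m>1$, and that for $m=1$ and $\chi(K_X)>0$ it satisfies a dichotomy like Beauville's for the canonical map.\par
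We give short proofs of both theorems by means of the trace of differential forms. The proof of birationality uses no minimal model theory, $\mathbb Q$-divisors or Seshadri constants, and does not rely on the theory of eventual maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge 1$ whose Albanese map $a\colon X\to A$ is generically finite, and let $X\ud\to X$ be the \'etale cover obtained from multiplication by $d$ on $A$. In \cite{BPS} Barja, Pardini and Stoppino study the systems $|mK_{X\ud}+\alpha|$, with $\alpha\in\Pic^0(A)$ and $d$ large. For $m=1$ and $\chi(K_X)>0$ these systems determine a map $\varphi\colon X\to Z$, and the Euler characteristic of the canonical bundle of a smooth model of $Z$ is either $\chi(K_X)$ or $0$ (\cite[Thm.~3.1]{BPS}). For $m\ge2$ and $X$ of general type, a single value of $d$ makes all of them birational (\cite[Thm.~4.1]{BPS}).

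The second theorem is the harder one. Its original proof rests on the existence of canonical models \cite{BCHM}, on a theorem of Hacon and McKernan \cite{HM}, on vanishing for $\mathbb Q$-divisors, and on the factorization theorem of \cite{BPS0}. Di Cerbo and Lombardi \cite{DL} later reproved and strengthened it by estimating moving Seshadri constants along a tower of covers.

Here we construct the required sections directly. If $M_d$ is the pull-back to $X\ud$ of a fixed polarization of $A$, then for large $d$ the bundle $K_{X\ud}-dM_d$ acquires a nonzero section $t$ on a desingularized cyclic cover $Y$ of $X\ud$. On $Y$ it is easy to find $n$-forms $\eta$, twisted by $dM_d+\alpha$, with prescribed values on two fibers. The traces of the products $t\eta$ are sections of $2K_{X\ud}+\alpha$, and they separate points. Besides resolution of singularities, this takes only Kodaira's lemma and the Grauert--Riemenschneider form of Kodaira vanishing.

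In \S\ref{sec:prelim} we set up the notation and recall the trace. In \S\ref{sec:one} we use it to prove the dichotomy for $m=1$, and in \S\ref{sec:more}, which is independent of \S\ref{sec:one}, to prove birationality for $m>1$. We close with two remarks and a question.

\bigskip
\noindent{\bf Conventions:} Varieties are irreducible and defined over $\mathbb C$. Maps may be rational, and a generically finite map need not be dominant.\par
Line bundles are written additively, and $\sim$ denotes isomorphism. An element of $\Pic^0(A)$ and its pull-back to a variety mapping to $A$ are denoted by the same letter.\par
A linear system is birational if its map is birational onto the image.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ and $a\colon X\to A$ are as in the Introduction. Writing $\mu_d$ for multiplication by $d$, we have the cartesian square
\[
\begin{CD}
X\ud @>>> X\\
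@V{a_d}VV @VV{a}V\\
A @>{\mu_d}>> A.
\end{CD}
\]
The cover $X\ud$ is connected because $\pi_1(X)\to\pi_1(A)$ is onto. We write $L\ud$ for the pull-back of $L\in\Pic(X)$, so that $K_{X\ud}\sim K_X\ud$. Elements of $\Pic^0(A)$ are pulled back to $X\ud$ by $a_d$. Following \cite{BPS}, we call $L$ {\em eventually generically birational} if $|L\ud+\alpha|$ is birational for general $\alpha$ whenever $d$ is large and divisible enough.

Fix a symmetric very ample line bundle $H_0$ on $A$, and put
\[
H:=2H_0,\qquad M:=a^*H,\qquad M_d:=a_d^*H.
\]
By symmetry $\mu_d^*H\sim d^2H$, whence
\begin{equation}\label{eq:square}
M\ud\sim d^2M_d.
\end{equation}

We will quote two classical facts.
\begin{itemize}
\item {\em Kodaira's lemma} (\cite[Prop.~2.2.6]{La}): if $D$ is a big divisor and $F$ is an effective divisor on a smooth projective variety, then $h^0(kD-F)>0$ for some $k>0$.
\item {\em Grauert--Riemenschneider vanishing} (\cite{GR}; cf.\ \cite[Thm.~4.3.1]{La}): if $Y$ is smooth and projective, $b\colon Y\to A$ is a generically finite morphism and $P\in\Pic(A)$ is ample, then $H^j(K_Y+b^*P)=0$ for $j>0$.
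\end{itemize}
The trace is classical too, but its construction is short enough to include.

\begin{lem}\label{lem:trace}
Let $g\colon Y\to V$ be a surjective morphism of smooth projective varieties of dimension $n$, let $V_0\subseteq V$ be the largest open set over which $g$ is \'etale, and let $P\in\Pic(V)$. There is a linear map
\[
\Tr\colon H^0(K_Y+g^*P)\to H^0(K_V+P)
\]
such that
\begin{equation}\label{eq:trace}
(\Tr\eta)(v)=\sum_{y\in g\inv(v)}\eta(y)\qquad\text{for all } v\in V_0,
\end{equation}
where $dg$ is used to identify the fiber of $K_Y$ at $y$ with that of $K_V$ at $v$.
\end{lem}

\begin{proof}
Formula \eqref{eq:trace} defines a holomorphic section on $V_0$. Let $\Delta$ be a small coordinate ball around any point of $V$, trivialize $P$ near its closure, and write $|\eta|^2=i^{n^2}\eta\wedge\overline\eta$. The Cauchy--Schwarz inequality and the properness of $g$ give
\[
\int_{\Delta\cap V_0}|\Tr\eta|^2\le(\deg g)\int_{g\inv(\Delta)}|\eta|^2<\infty.
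\]
A square integrable holomorphic function extends across a proper analytic subset, so $\Tr\eta$ extends to $V$.
\end{proof}

\section{The eventual paracanonical map}\label{sec:one}

In this section we assume $\chi(K_X)>0$. Let $\varphi\colon X\to Z$ be the {\em eventual paracanonical map}, that is, the map attached to $K_X$ by \cite[Thm.~3.7]{BPS0}. It is dominant and generically finite, and we need only two of its defining properties:
\begin{itemize}
\item[(i)] $a$ factors through $\varphi$;
\item[(ii)] for general $\alpha\in\Pic^0(A)$, the map given by $|K_X+\alpha|$ factors through $\varphi$.
\end{itemize}

As in \cite{BPS}, we use the following results on a smooth projective variety $V$ of maximal Albanese dimension. By generic vanishing \cite{GL}, one has $\chi(K_V)=h^0(K_V+\alpha)$ for general $\alpha\in\Pic^0(V)$. By \cite[Thm.~3]{EL}, if this number is $0$, then the Albanese image of $V$ is ruled by tori.

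\begin{thm}[Thm.~3.1 of \cite{BPS}]\label{thm:one}
Let $\wt Z$ be a smooth projective model of $Z$. Then either
\begin{itemize}
\item[(a)] $\chi(K_{\wt Z})=\chi(K_X)$, or
\item[(b)] $\chi(K_{\wt Z})=0$ and $a(X)$ is ruled by tori.
\end{itemize}
\end{thm}

\begin{proof}
Blowing up $X$, we make $\varphi\colon X\to\wt Z$ a morphism. By (i), the identity of $A$ factors through the surjection $A\to\Alb(\wt Z)$, which is therefore an isomorphism. So $\wt Z$ has maximal Albanese dimension and its Albanese image is $a(X)$. If $\chi(K_{\wt Z})=0$, then (b) holds by \cite[Thm.~3]{EL}.

Otherwise, take $\alpha$ general and $0\ne\omega\in H^0(K_{\wt Z}+\alpha)$. By (ii), every $s\in H^0(K_X+\alpha)$ has the form $\varphi^*(f\omega)$, with $f$ a rational function on $\wt Z$. Then $(\deg\varphi)f\omega=\Tr s$ by \eqref{eq:trace}, so $f\omega$ has no poles. Hence the injection $\varphi^*\colon H^0(K_{\wt Z}+\alpha)\to H^0(K_X+\alpha)$ is onto, and (a) follows.
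\end{proof}

\begin{rem}
The outline is that of \cite[Thm.~3.1]{Be} and \cite{BPS}; the trace replaces the comparison of fixed parts with ramification divisors. The splitting of $\varphi_*K_X$ given by the trace is used by Jiang \cite[\S2]{Ji}, together with the Chen--Jiang decomposition, to extend the dichotomy to varieties lying between $X$ and $Z$.
\end{rem}

\section{The eventual $m$-paracanonical map for $m>1$}\label{sec:more}

We now drop the assumption on $\chi(K_X)$ and prove \cite[Thm.~4.1]{BPS}, with an explicit range for $d$.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$, of general type and maximal Albanese dimension. By Kodaira's lemma, choose $k>0$ with $h^0(kK_X-M)>0$.

Then $|mK_{X\ud}+\alpha|$ is birational for all $d\ge\max\{k,n+1\}$, all $m\ge2$ and all $\alpha\in\Pic^0(A)$.

Consequently, for each $m\ge 2$ the bundle $mK_X$ is eventually generically birational.
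\end{thm}

\begin{rem}
Each of the devices combined below has been used before. Rescaling a polarization by \eqref{eq:square} is Pardini's covering trick \cite{Pa}, which also underlies \cite{BPS}. Extracting a root in order to pass from pluricanonical to canonical forms is an idea of Viehweg \cite{Vi}. It is applied to the global generation of direct images by Koll\'ar \cite{Ko} and by Popa and Schnell \cite{PS}. It is also one of the tools with which Lombardi, Popa and Schnell \cite{LPS} show that direct images of pluricanonical bundles on an abelian variety become globally generated after an isogeny. The Koszul argument of Step 2 is standard, and appears in \cite{BPS} for a complete intersection curve.
\end{rem}

The theorem will follow at once from a statement about adjoint systems.

\begin{prop}\label{prop:adjoint}
Let $L\in\Pic(X)$ and let $d>n$ be an integer such that $h^0(dL-M)>0$. Then $|K_{X\ud}+L\ud+\alpha|$ is birational for every $\alpha\in\Pic^0(A)$.
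\end{prop}

\begin{proof}
{\em Step 1: extracting a root.} Set $N:=L\ud-dM_d$. By \eqref{eq:square} we have $dN\sim(dL-M)\ud$, so $dN$ has a nonzero section $s$. Let $Y$ be a projective resolution of an irreducible component of the cyclic cover $\{t^d=s\}$ of $X\ud$. It comes with a surjective generically finite morphism $g\colon Y\to X\ud$ and a nonzero section $t\in H^0(g^*N)$.

Put $b:=a_d\circ g$ and $B:=b^*H$. Since $g^*N+dB\sim g^*L\ud$, Lemma \ref{lem:trace} gives a map
\[
H^0(K_Y+dB+\alpha)\longrightarrow H^0(K_{X\ud}+L\ud+\alpha),\qquad \eta\longmapsto\Tr(t\eta).
\]
Let $F\subsetneq Y$ be the closed set of points where $t$ vanishes or the differential of $b$ is not injective. As $\dim b(F)<n$, the open set $U:=X\ud\setminus a_d\inv(b(F))$ is nonempty. Over $U$ the morphism $g$ is \'etale and $t$ has no zeros. Fix two distinct points $x,x'\in U$.

\smallskip
{\em Step 2: prescribing values on $Y$.} Since $H=2H_0$ with $H_0$ very ample, the divisors of $|H|$ through $a_d(x)$ and $a_d(x')$ have no other base point. (These two points may coincide.) Neither point lies on $b(F)$. Hence, if $D_1,\dots,D_n$ are general among these divisors, their intersection misses $b(F)$ and meets $b(Y)$ in a finite set. The fibers of $b$ over points outside $b(F)$ are finite, so
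\[
\Gamma:=b^*D_1\cap\dots\cap b^*D_n
\]
is a finite subscheme of $Y$. It contains $g\inv(x)$ and $g\inv(x')$.

As $\Gamma$ is a complete intersection, the Koszul complex gives a finite left resolution of $\mathcal I_\Gamma(K_Y+dB+\alpha)$ by direct sums of the line bundles
\[
K_Y+b^*\bigl((d-i)H+\alpha\bigr),\qquad 1\le i\le n.
\]
Since $d>n$, these have no higher cohomology, by Grauert--Riemenschneider vanishing. Therefore $H^1(\mathcal I_\Gamma(K_Y+dB+\alpha))=0$, and the sections of $K_Y+dB+\alpha$ take arbitrary values at the points of $\Gamma$.

\smallskip
{\em Step 3: taking the trace.} Choose $y\in g\inv(x)$, and a section $\eta$ of $K_Y+dB+\alpha$ that is nonzero at $y$ and zero at all other points of $\Gamma$. By \eqref{eq:trace},
\[
\Tr(t\eta)(x)=t(y)\eta(y)\ne0,\qquad \Tr(t\eta)(x')=0.
\]
Thus the map given by $|K_{X\ud}+L\ud+\alpha|$ is defined and injective on $U$, and so it is birational onto its image.
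\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Since $a$ is generically finite, some $n$-form on $A$ pulls back to a nonzero section of $K_X$. Hence $h^0(jK_X-M)>0$ for all $j\ge k$, and in particular for $j=d(m-1)$. Now apply Proposition \ref{prop:adjoint} to $L=(m-1)K_X$.
\end{proof}

\section{Remarks and a question}

\begin{rem}
In the proof of Proposition \ref{prop:adjoint} the divisor of $s$ is arbitrary, and $K_Y$ is never computed: the trace is regular however $g$ ramifies, and we evaluate it only where $g$ is \'etale. For this reason we need no decomposition of $K_X$ into a nef part and a normal crossings part, which is what \cite{BCHM} and \cite{HM} provide in \cite{BPS}. Moreover, since all pairs of points of $U$ are separated, we need not know beforehand that $a_d$ factors through the map in question. This removes the factorization theorem from the argument, and lets us treat special and general $\alpha$ alike.
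\end{rem}

\begin{rem}
By Kodaira's lemma, Proposition \ref{prop:adjoint} applies to every big $L$, for all sufficiently divisible $d>n$. Birationality of adjoint systems on a suitable cover is known in this generality from \cite[Thm.~1.2]{DL}. The proof there goes through volume estimates on the universal Albanese cover, the effective theorems of Angehrn--Siu and Ein--Lazarsfeld--Nakamaye, and moving Seshadri constants. It also gives separation of jets and information on the locus of very ampleness, which we do not address.
\end{rem}

\begin{qst}
Curves of genus $2$ show that one cannot always take $d=1$ in Theorem \ref{thm:main}. Our bound for $d$ depends on $X$ through the integer $k$. Is there a value of $d$ that works for all $X$ of a given dimension?
\end{qst}

\end{document}
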